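\documentclass[11pt]{article}
\usepackage{amsfonts,amsmath,amssymb}
\newtheorem{theorem}{Theorem}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{proposition}[theorem]{Proposition}
\newenvironment{proof}[1][Proof]{\noindent\textbf{#1.} }{\ \rule{0.5em}{0.5em}}
\newcommand{\per}{\operatorname{per}}
\newcommand{\ind}{\operatorname{ind}}
\begin{document}

\title{Quasi States Modulo a Prime: Higher Capacities and Indeterminacy in Every Degree of Freedom}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Every normalized symplectic capacity of a quasi state $X\times X^{\hbar}$ is known to be $4\hbar$. We extend this to higher capacities, for every symmetric convex body $X\subset\mathbb{R}^n$. Modulo $2$, the first $\lceil n/2\rceil$ capacities all equal $4\hbar$. Modulo an odd prime $q$, exactly $n(q-1)/2$ of them are at most $2q\hbar$. We deduce a non-squeezing theorem that constrains all the symplectic areas of an embedded ellipsoid: if they exceed $2\hbar$, then their lower median and their harmonic mean are at most $4\hbar$. Moreover, the only embedded ellipsoid of capacity $4\hbar$ is the ball, and this holds with an asymptotically sharp, dimension-free stability estimate. Explicit embeddings show that the thresholds are optimal.
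\end{abstract}

\section{Prologue and Introduction}

An ellipsoid in the phase space of $n$ degrees of freedom carries $n$ symplectic areas $a_1\le\dots\le a_n$. The uncertainty principle speaks only of the smallest, and so does Gromov's non-squeezing theorem. Yet a region meant to represent minimum indeterminacy should be small in every degree of freedom. Is this true of the quasi states $X\times X^{\hbar}$ introduced by de Gosson \cite{dG}?

Using a theorem of Artstein-Avidan, Karasev and Ostrover \cite{AKO}, de Gosson showed that the largest normalized capacity of a quasi state is $4\hbar$. It has since been proved that the smallest one, the Gromov width, is also $4\hbar$ \cite{OAI}. Thus all normalized capacities agree on these sets; see Tang and Zhang \cite{TZ}. For an ellipsoid placed inside a quasi state by a canonical transformation, these results give $a_1\le4\hbar$, but they say nothing about $a_2,\dots,a_n$. There seems to be ample room for those areas to be larger, since the volume of a quasi state can exceed that of the ball of capacity $4\hbar$ by a factor exponential in $n$.

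We show that this room cannot be used. Theorem \ref{main} extends the value $4\hbar$ from the first capacity to the first $\lceil n/2\rceil$ capacities modulo $2$, and gives a counterpart for each odd prime. Theorem \ref{squeeze} deduces that, for every $X$, an embedded ellipsoid with $a_1>2\hbar$ satisfies
\[
\sum_{j=1}^n\left\lfloor\frac{2q\hbar}{a_j}\right\rfloor\ge\frac{n(q-1)}2\qquad\text{for every prime }q.
\]
In particular, if the ellipsoid contains a quantum blob, then \emph{all} its areas are at most $6\hbar$. If $a_1=4\hbar$, it is a ball. Section \ref{gauss} proves optimality and shows that neither volume nor the classical Ekeland--Hofer capacities detect this rigidity.

Our invariants are those of Ekeland and Hofer \cite{EH87}, taken with coefficients in a finite field. Matijevi\'c \cite{Mat1,Mat2} identified them with the Gutt--Hutchings capacities \cite{GH} and related their multiplicity to the set of shortest orbits. \c{C}ineli, Ginzburg and G\"urel \cite{CGG} showed that in positive characteristic they form a bounded sequence. Deutsch \cite{De} obtained embedding obstructions from torsion coefficients, and showed that prime fields give no new ones between convex toric domains. The cyclic symmetry of polygons, on which we rely, is a classical tool for counting billiard orbits \cite{FT,Ka}. The ratio of perimeter to circumradius underlies the approach to shortest orbits in \cite{ABKP}. For $n=2$ and $X$ a disc, much finer information is available from Ramos \cite{Ra}. To our knowledge the results below are new for general $X$. We use \cite{OAI} only in the ``if'' part of Corollary \ref{iff}.

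\subsection*{Notation and terminology}

\paragraph{Phase space}
We identify $\mathbb{R}^{2n}$ with $\mathbb{C}^n$ by $z=x+ip$; the dot is the real scalar product. A convex body $C$ is assumed to contain $0$ in its interior. Its gauge is $\|\cdot\|_C$ and its support function is $h_C$. The letter $q$ always denotes a prime. By a dilation we may take $\hbar=1$ in proofs.

\paragraph{Ellipsoids}
For $0<a_1\le\dots\le a_n$ put
\[
E(a)=\{Q\le1\},\qquad Q(z)=\sum_j\pi|z_j|^2/a_j .
\]
Let $M_k(a)$ be the $k$-th smallest of the numbers $la_j$ ($l\ge1$, $1\le j\le n$), counted with repetitions. Thus $M_k(a)\le T$ if and only if $\sum_j\lfloor T/a_j\rfloor\ge k$. We say that $E(a)$ \emph{fits} into $C$ if, for every $\lambda<1$, the ellipsoid $E(\lambda a)$ embeds symplectically into the interior of $C$.

\paragraph{The index}
Cohomology is singular, with coefficients in $\mathbb{F}_q$, and $H^*(BS^1)=\mathbb{F}_q[u]$. The Fadell--Rabinowitz index $\ind_qY$ of an $S^1$-space $Y$ is the number of exponents $j\ge0$ with $u^j\ne0$ in $H^*_{S^1}(Y)$. We use two standard facts.

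(I1) A complex representation $W$ with weights $l_1,\dots,l_N$ has Euler class $e(W)=\pm l_1\cdots l_Nu^N$. This class vanishes on $Y$ if $Y$ maps equivariantly to $W\setminus0$. If no weight is divisible by $q$, then $\ind_qY\le N$.

(I2) Let $V$ be a real representation of $\mathbb{Z}_q\subset S^1$ of dimension $D$. If its unit sphere $S(V)$ maps $\mathbb{Z}_q$-equivariantly to $Y$, then $\ind_qY\ge\lceil D/2\rceil$. Indeed, all powers of $u$ are nonzero in $H^*(B\mathbb{Z}_q)$, and by the Gysin sequence $H^*(B\mathbb{Z}_q)\to H^*_{\mathbb{Z}_q}(S(V))$ is injective in degrees less than $D$.

\section{Quasi States and Closed Polygons}

\subsection{Quasi states}

Let $X\subset\mathbb{R}^n_x$ be a symmetric convex body. Its polar dual is $X^{\hbar}=\{p:h_X(p)\le\hbar\}$, so that $h_{X^{\hbar}}=\hbar\|\cdot\|_X$. We follow the terminology of \cite{dG}.

\begin{definition}
A quasi state is a set $S(X\times P)$, where $S\in\operatorname{Sp}(n)$ and $P\supset X^{\hbar}$ is a symmetric convex body. It is pure if $P=X^{\hbar}$, and Gaussian if in addition $X$ is an ellipsoid.
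\end{definition}

Everything below is invariant under $\operatorname{Sp}(n)$, so we may take $S=I$. A Gaussian quasi state may be taken to be a product of two Euclidean balls. For $1\le d\le n$ put
\[
\lambda_d=\min_{\dim F=d}\ \max_{x\in F\setminus0}\frac{h_P(x)}{\hbar\|x\|_X},
\]
where $F$ runs over linear subspaces of $\mathbb{R}^n$. Then $\lambda_1=\max\{\lambda:\lambda X^{\hbar}\subset P\}$ is the number $\lambda_{\max}$ of \cite{dG}. For a pure quasi state all $\lambda_d$ equal $1$.

\subsection{Perimeter and circumradius}

Let $\mathcal{P}_q$ be the space of polygons $\mathbf{x}=(x_m)_{m\in\mathbb{Z}_q}$ in $\mathbb{R}^n$ with $\sum x_m=0$. The group $\mathbb{Z}_q$ acts on it by cyclic shifts. Put
\[
\per(\mathbf{x})=\sum_mh_P(x_{m+1}-x_m),\qquad r(\mathbf{x})=\min_{c\in\mathbb{R}^n}\max_m\|x_m-c\|_X .
\]
Both are shift-invariant norms on $\mathcal{P}_q$.

\begin{proposition}\label{poly}
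(i) There is an invariant subspace of $\mathcal{P}_q$ of dimension $d(q-1)$ on which $\per\le2q\lambda_d\hbar\,r$.

(ii) If $X$ is a Euclidean ball, $P=X^{\hbar}$ and $1\le j<q/2$, there is an invariant subspace of dimension $2jn$ on which $\per\le2q\sin(\pi j/q)\hbar\,r$.
\end{proposition}

\begin{proof}
(i) Take the polygons with vertices in a subspace $F$ realizing $\lambda_d$, and use $\|x_{m+1}-x_m\|_X\le2r(\mathbf{x})$.

(ii) Let $X=P$ be the unit ball and $\hbar=1$. Take the polygons
\[
x_m=\sum_{l=1}^j\operatorname{Re}(w_le^{2\pi ilm/q}),\qquad w_l\in\mathbb{C}^n .
\]
Parseval's identity gives $\sum|x_{m+1}-x_m|^2\le4\sin^2(\pi j/q)\sum|x_m|^2$. Since the mean is zero, $\sum|x_m|^2\le q\,r(\mathbf{x})^2$. The Cauchy--Schwarz inequality finishes the proof.
\end{proof}

\section{Higher Capacities of Quasi States}

\subsection{Capacities modulo a prime}

The action of a loop $z=x+ip:\mathbb{R}/\mathbb{Z}\to\mathbb{C}^n$ is
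\[
A(z)=\oint x\cdot dp=\frac12\int_0^1(-i\dot z)\cdot z\,dt=\pi\sum_ll\,|\widehat z(l)|^2 .
\]
Consider the $H^1$ loops with mean zero and $A(z)=1$, on which $S^1$ acts by time shifts. On this space, Clarke's functional of a convex body $C$ is
\[
\Psi_C(z)=\frac14\int_0^1h_C(-i\dot z)^2\,dt .
\]

\begin{definition}
The $k$-th capacity of $C$ modulo $q$ is
\[
c_k^{(q)}(C)=\inf\{T:\ind_q\{\Psi_C<T\}\ge k\}.
\]
\end{definition}

These numbers are nondecreasing in $k$ and are invariant under $\operatorname{Sp}(n)$. The first, $\inf\Psi_C$, is the Hofer--Zehnder capacity. By \cite[Theorem A]{Mat1} they are the Gutt--Hutchings capacities over $\mathbb{F}_q$; the proof there is written for $q=2$ and is stated to extend to any field. We do not rely on this identification. The monotonicity we need is proved directly in Proposition \ref{mono}.

For $C=X\times P$ we have $h_C(-i\dot z)=h_P(\dot x)+h_X(\dot p)$. This lets us turn families of polygons into families of loops.

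\begin{proposition}\label{loops}
Let $V\subset\mathcal{P}_q$ be an invariant subspace of dimension $D\ge1$ on which $\per\le Tr$. Then $c^{(q)}_{\lceil D/2\rceil}(X\times P)\le T$.
\end{proposition}

\begin{proof}
Fix $0<\theta<1$. By the Hahn--Banach theorem, $r(\mathbf{x})$ is the maximum of $\sum\eta_m\cdot x_m$ subject to $\sum\eta_m=0$ and $\sum h_X(\eta_m)\le1$. These constraints are convex in $\eta$, and the condition $\sum\eta_m\cdot x_m>\theta r(\mathbf{x})$ is convex in $\eta$ and open in $\mathbf{x}$. A partition of unity, followed by averaging over $\mathbb{Z}_q$, gives a continuous equivariant choice of $\eta$ on $S(V)$. After multiplying it by $\per(\mathbf{x})$ we have
\[
\sum\eta_m=0,\qquad\sum h_X(\eta_m)\le\per(\mathbf{x}),\qquad\sum\eta_m\cdot x_m>\theta\per(\mathbf{x})r(\mathbf{x}).
\]

Consider the closed phase-space polygon with successive edges
\[
e_{2m}=(0,\eta_m),\qquad e_{2m+1}=(x_{m+1}-x_m,0),
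\]
indexed periodically. Its action is $\sum\eta_m\cdot x_m$. With $C=X\times P$, put $\ell_j=h_C(-ie_j)$ and $\ell=\sum_{j=0}^{2q-1}\ell_j$. Then $0<\ell\le2\per(\mathbf{x})$. Define times $t_j$, $j\in\mathbb{Z}$, by
\[
t_{j+1}-t_j=\frac{\ell_j}{\ell},\qquad\sum_{j=0}^{2q-1}\Bigl(t_j-\frac{j}{2q}\Bigr)=0 .
\]
Let $z_{\mathbf{x}}$ be the loop of mean zero with velocity $\ell e_j/\ell_j$ on each nonempty interval $(t_j,t_{j+1})$.

The velocities are bounded and the times are continuous in $\mathbf{x}$. By dominated convergence, $\mathbf{x}\mapsto z_{\mathbf{x}}$ is continuous into $H^1$. Shifting $\mathbf{x}$ replaces $t_j$ by $t_{j+2}-1/q$, and hence $z_{\mathbf{x}}$ by $z_{\mathbf{x}}(\cdot+1/q)$. Finally,
\[
\Psi_C\Bigl(\frac{z_{\mathbf{x}}}{\sqrt{A(z_{\mathbf{x}})}}\Bigr)=\frac{\ell^2}{4A(z_{\mathbf{x}})}<\frac{\per(\mathbf{x})}{\theta r(\mathbf{x})}\le\frac T\theta .
\]
Apply (I2) and let $\theta\to1$.
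\end{proof}

\subsection{The capacities of a quasi state}

\begin{theorem}\label{main}
Let $\Omega=S(X\times X^{\hbar})$ be any pure quasi state.

(i) We have
\[
c_1^{(2)}(\Omega)=c_2^{(2)}(\Omega)=\dots=c_{\lceil n/2\rceil}^{(2)}(\Omega)=4\hbar .
\]

(ii) If $q$ is odd and $N=n(q-1)/2$, then
\[
c_N^{(q)}(\Omega)\le2q\hbar,\qquad c_{N+1}^{(q)}(\Omega)\ge(2q+2)\hbar .
\]

(iii) For a general quasi state, every prime $q$ and $1\le d\le n$,
\[
c^{(q)}_{\lceil d(q-1)/2\rceil}(S(X\times P))\le2q\lambda_d\hbar .
\]
\end{theorem}

\begin{proof}
Propositions \ref{poly}(i) and \ref{loops} give (iii). Taking $d=n$ gives the upper bounds in (i) and (ii). The lower bounds are the cases $j=0$ and $j=(q-1)/2$ of
\begin{equation}\label{lower}
c^{(q)}_{jn+1}(\Omega)\ge4(j+1)\hbar,\qquad0\le j<q .
\end{equation}
To prove (\ref{lower}) we use the Bohr--Favard inequality \cite[Ch.~7]{DL}: if $f$ is real, Lipschitz and $1$-periodic, and $\widehat f(l)=0$ for $|l|\le j$, then
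\[
\sup|f|\le\frac{\operatorname{Lip}(f)}{4(j+1)} .
\]

Take $\hbar=1$ and a loop with $A(z)=1$. Put $L=\int\|\dot x\|_X$ and $L'=\int h_X(\dot p)$. Then $L>0$ and $\Psi_\Omega(z)\ge(L+L')^2/4\ge LL'$. Define $s(t)$ by
\[
\dot s=\|\dot x\|_X/L,\qquad\int_0^1(s(t)-t)\,dt=0,
\]
and put
\[
F_l(z)=\int_0^1e^{-2\pi ils(t)}\dot x(t)\,dt\in\mathbb{C}^n .
\]
The map $F_l$ is continuous. A time shift by $\theta$ replaces $s$ by $s(\cdot+\theta)-\theta$, so $F_l$ is equivariant of weight $l$.

Write $x=\widetilde x\circ s$, where $\widetilde x$ is $1$-periodic and $L$-Lipschitz for $\|\cdot\|_X$. Let $c$ be the mean of $\widetilde x$. If $F_1=\dots=F_j=0$, the Fourier coefficients of $\widetilde x-c$ vanish for $|l|\le j$. Applying the Bohr--Favard inequality to linear functionals gives $\|x(t)-c\|_X\le L/(4(j+1))$. Hence
\[
1=\oint(x-c)\cdot dp\le\frac{LL'}{4(j+1)}\le\frac{\Psi_\Omega(z)}{4(j+1)} .
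\]
So $(F_1,\dots,F_j)$ has no zero on $\{\Psi_\Omega<4(j+1)\}$; for $j=0$ this set is empty. By (I1) its index is at most $jn$, which proves (\ref{lower}).
\end{proof}

\section{Ellipsoids in Quasi States}

\subsection{Monotonicity}

The following proof adapts the minimax argument of Ekeland and Hofer \cite{EH} to characteristic $q$.

\begin{proposition}\label{mono}
If $E(a)$ fits into a convex body $C$, then
\[
c_k^{(q)}(C)\ge\min\{M_k(a),qa_1\}.
\]
\end{proposition}

\begin{proof}
Call the right-hand side $T_0$, and suppose that $c_k^{(q)}(C)<T<T_1<T_0$. Shrink $E(a)$ slightly, keeping these inequalities. The extension after restriction principle \cite{EH,Sch} then gives a compactly supported Hamiltonian isotopy $\phi_s$ with $\phi_0=\mathrm{id}$ and $\phi_1(E(a))\subset\operatorname{int}C$. Choose $0<\varepsilon<1/3$ with $\phi_1(\{Q\le1+3\varepsilon\})\subset C$.

\emph{Step 1: a path of Hamiltonians.} Let $g$ be a smooth convex function that vanishes on $[0,1]$, has slope $T_1$ near $1+\varepsilon$, and has slope $K$ on $[1+2\varepsilon,\infty)$. Take $K$ different from all $la_j$, and so large that
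\begin{equation}\label{dom}
g\circ Q\circ\phi_1^{-1}\ge T(\|\cdot\|_C^2-1).
\end{equation}
This is automatic on $C$. Outside $C$ it holds for large $K$, because there the left side is at least $K\varepsilon(1+3\varepsilon)^{-1}Q\circ\phi_1^{-1}$, and $\|\cdot\|_C^2/(Q\circ\phi_1^{-1})$ is bounded.

By the embedding $H^{1/2}\subset L^4$, there is a constant $C_1$ with $\int Q(z)^2\le C_1A(z)^2$ for all loops having only positive frequencies. Choose $A_0$ and then $R$ so that
\[
A_0(1-T_1/T_0)=T_1+1,\qquad R>\max\{2,KC_1A_0^2\}.
\]
Let $\widetilde g$ be smooth and convex, equal to $g$ on $[0,1+\varepsilon]$, with slope $T_1$ on $[1+\varepsilon,R]$ and slope $K$ on $[R+1,\infty)$. Then $\widetilde g(v)\le T_1v+Kv^2/R$. Define
\[
H_s=\begin{cases}g\circ Q\circ\phi_{1-s}^{-1},&0\le s\le1,\\
\bigl((2-s)g+(s-1)\widetilde g\bigr)\circ Q,&1\le s\le2.\end{cases}
\]
These functions are nonnegative, $\partial_sH_s$ is bounded, and $\nabla H_s=K\nabla Q$ outside a fixed compact set.

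The critical points of $A(z)-\int H_s(z)$ are the $1$-periodic orbits of $H_s$, and conjugation by $\phi_{1-s}$ preserves their critical values. For a Hamiltonian $g_s\circ Q$ in our family, the nonzero critical values are $vg_s'(v)-g_s(v)$, where $g_s'(v)$ is one of the $la_j$. Those with $v\le1+\varepsilon$ form a finite set independent of $s$. The others are at least $g_s'(v)\ge T_1$, by convexity and $g_s(1)=0$. We can therefore fix $\tau\in(T,T_1)$ that is a critical value for no $s$.

\emph{Step 2: a deformation.} Let $\mathcal{E}=\mathcal{E}^-\oplus\mathcal{E}^+$ be the space of loops with frequencies $-N\le l\le N$, split into $l\le0$ and $l>0$. Give it the $L^2$ metric, and let $\Pi$ be the orthogonal projection onto it. Let $f_s$ be the restriction of $A-\int H_s$ to $\mathcal{E}$. Its gradient is
\[
\nabla f_s(z)=\bigl(-i\dot z-K\nabla Q(z)\bigr)-\Pi(\nabla H_s-K\nabla Q)(z).
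\]
The first term is an isomorphism $H^1\to L^2$, by the choice of $K$. The second is bounded in $L^2$, uniformly in $N$ and $s$. Thus critical points are uniformly bounded in $H^1$.

If critical points of value $\tau$ existed for arbitrarily large $N$, a subsequence would converge uniformly. By the equation it would converge in $H^1$, to a periodic orbit of value $\tau$, which is impossible. So $\tau$ is a regular value of every $f_s$ once $N$ is large. Since also $\|\nabla f_s\|\to\infty$ at infinity, there is $0<\delta<\tau$ with $\|\nabla f_s\|\ge\delta$ wherever $|f_s-\tau|\le\delta$.

Take a cutoff $\chi$ supported in $(\tau-\delta,\tau+\delta)$ and equal to $1$ near $\tau$. Integrate the bounded vector field
\[
-\chi(f_s)\,(\partial_sf_s)\,\nabla f_s/\|\nabla f_s\|^2
\]
from $s=0$ to $s=2$. The resulting equivariant map $\Gamma$ sends $\{f_0<\tau\}$ into $\{f_2<\tau\}$. It fixes every point at which all the $f_s$ are nonpositive.

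\emph{Step 3: two sets.} Singular cycles have compact support, so there is a compact invariant set $Y\subset\{\Psi_C<T\}$ with $\ind_qY\ge k$. For large $N$, all the truncations $y_N=\Pi y$, $y\in Y$, satisfy
\[
\tfrac14\int h_C(-i\dot y_N)^2<TA(y_N).
\]
Let $y^+\ne0$ be the component of $y_N$ in $\mathcal{E}^+$. Consider $z=ty^++\zeta$ with $t\ge0$ and $\zeta\in\mathcal{E}^-$. Apply the inequality $w\cdot z\le T\|z\|_C^2+h_C(w)^2/(4T)$ with $w=-it\dot y_N$. Since $z-ty_N\in\mathcal{E}^-$, we obtain
\[
A(z)-T\int\|z\|_C^2\le A(z-ty_N)-t^2\Bigl(A(y_N)-\frac1{4T}\int h_C(-i\dot y_N)^2\Bigr)<0
\]
for $t>0$. The left side is also negative for $t=0$, $\zeta\ne0$. By homogeneity and compactness it is at most $-c(t^2+\|\zeta\|^2)$ for some $c>0$.

Now (\ref{dom}) gives $f_0(z)\le T<\tau$. Moreover all $f_s(z)\le0$ if $t=0$, because $H_s\ge0$. The same holds if $t^2+\|\zeta\|^2$ is large, because $H_s-H_0$ is bounded.

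Let $W\subset\mathcal{E}^+$ be spanned by the modes of frequency $l\ge1$ in the coordinate $z_j$ for which $la_j<T_0$; we take $N$ large enough to include them all. Then $\dim_{\mathbb{C}}W\le k-1$, and all weights of $W$ are less than $q$. On $\mathcal{E}^+\cap W^\perp$ we have $A(z)\ge T_0\int Q(z)$. Hence on
\[
\mathcal{S}=\{z\in\mathcal{E}^+\cap W^\perp:A(z)=A_0\}
\]
we have $f_2\ge A_0(1-T_1/T_0)-KC_1A_0^2/R>\tau$. Consequently $\psi=\Gamma(ty^++\zeta)$ never lies in $\mathcal{S}$.

\emph{Step 4: the Euler class.} For large $t_1$, let $\mathcal{D}$ be the set of $(t,y,\zeta)$ with $0\le t\le t_1$, $y\in Y$ and $\|\zeta\|\le t_1$. Let $\partial\mathcal{D}$ be the part where $t\in\{0,t_1\}$ or $\|\zeta\|=t_1$. Write $\psi^\pm$ and $\psi_W$ for the components of $\psi$. The equivariant map
\[
\Theta=(\psi^-,\,A(\psi^+)-A_0,\,\psi_W):\mathcal{D}\longrightarrow\mathcal{E}^-\oplus\mathbb{R}\oplus W
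\]
has no zero, so it pulls the Thom class back to $0\in H^*_{S^1}(\mathcal{D},\partial\mathcal{D})$.

On $\partial\mathcal{D}$ we have $\psi=ty^++\zeta$. The linear homotopy from $\Theta$ to $\Theta_0=(\zeta,t-t_1/2,0)$ therefore has no zero on $\partial\mathcal{D}$. But $\Theta_0$ pulls the Thom class back to the product of $e(W)$ and the Thom class of $\mathcal{E}^-\oplus\mathbb{R}$. By the Thom isomorphism, $e(W)=0$ in $H^*_{S^1}(Y)$. Since $e(W)$ is a nonzero multiple of $u^{\dim_{\mathbb{C}}W}$, this gives $\ind_qY\le k-1$, a contradiction.
\end{proof}

\subsection{Non-squeezing in every degree of freedom}

\begin{theorem}\label{squeeze}
Suppose that $E(a)$ fits into a pure quasi state and that $a_1>2\hbar$. Then for every prime $q$,
\begin{equation}\label{count}
\sum_{j=1}^n\left\lfloor\frac{2q\hbar}{a_j}\right\rfloor\ge\frac{n(q-1)}2 .
\end{equation}
In particular:

(i) $a_{\lceil n/2\rceil}\le4\hbar$;

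(ii) $\frac1n\sum_ja_j^{-1}\ge(4\hbar)^{-1}$;

(iii) if $q$ is odd and $a_1>4q\hbar/(q+1)$, then $a_n\le4q\hbar/(q-1)$.

Thus $a_1=4\hbar$ forces $E(a)$ to be a ball. If $a_1=(4-\varepsilon)\hbar$, then $a_n\le(4+\varepsilon+o(\varepsilon))\hbar$ as $\varepsilon\to0$, uniformly in $n$ and $X$.
\end{theorem}

\begin{proof}
Let $k=\lceil n(q-1)/2\rceil$. Theorem \ref{main} and Proposition \ref{mono} give $\min\{M_k(a),qa_1\}\le2q\hbar$. Since $qa_1>2q\hbar$, we get $M_k(a)\le2q\hbar$, which is (\ref{count}).

For $q=2$ every summand is $0$ or $1$, whence (i). Dropping the integer parts and letting $q\to\infty$ gives (ii). Under the hypothesis of (iii), every summand is at most $(q-1)/2$. All of them must then equal $(q-1)/2$, and the last one gives the bound on $a_n$.

If $a_1=4\hbar$, then (iii) applies to every odd prime. If $a_1=(4-\varepsilon)\hbar$, use the largest prime $q<4/\varepsilon-1$. By the prime number theorem $q\sim4/\varepsilon$, so $4q/(q-1)=4+\varepsilon+o(\varepsilon)$.
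\end{proof}

The theorem of \cite{OAI} states that for $n\ge2$ every ball of capacity less than $4\hbar$ embeds symplectically into the interior of $X\times X^{\hbar}$. Together with (i), it solves a family of embedding problems for all $X$ at once.

\begin{corollary}\label{iff}
Let $1\le j<n/2$ and $2\hbar<a\le b$. The ellipsoid with $j$ areas equal to $a$ and $n-j$ areas equal to $b$ fits into a given pure quasi state if and only if $b\le4\hbar$.
\end{corollary}

\subsection{Covariance ellipsoids}

Let $\Sigma$ be the covariance matrix of a quantum state, with symplectic eigenvalues $\nu_1\le\dots\le\nu_n$. By Williamson's theorem, the covariance ellipsoid $\{\frac12\Sigma^{-1}z\cdot z\le1\}$ is a linear symplectic image of $E(2\pi\nu_1,\dots,2\pi\nu_n)$. The quantum condition $\Sigma+\frac{i\hbar}2J\ge0$ says that $\nu_1\ge\hbar/2$. Thus $a_1\ge\pi\hbar>3\hbar$, and Theorem \ref{squeeze}(i) applies, as does (iii) with $q=3$.

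\begin{corollary}
If the covariance ellipsoid of a quantum state fits into a pure quasi state, then
\[
\frac\hbar2\le\nu_j\le\frac{3\hbar}\pi\quad\text{for every }j,\qquad\nu_{\lceil n/2\rceil}\le\frac{2\hbar}\pi .
\]
\end{corollary}

Such a state is within a factor $6/\pi<2$ of minimum uncertainty in every normal mode. The capacity $4\hbar$ alone bounds only $\nu_1$.

\section{Gaussian Quasi States}\label{gauss}

\subsection{An oscillator on the hemisphere}

To prove optimality we must construct embeddings. We use a smooth substitute, in any dimension, for the identification of the cotangent disc bundle of a two-dimensional hemisphere with a ball \cite{FR}. The Hamiltonian comes from the Higgs oscillator \cite{Hi}, and the argument is the standard one for centered Hamiltonian spaces (compare \cite{KT}).

Let $S^n_+$ be the open unit hemisphere, $r$ the distance to its pole, and $|\xi|$ the length of a covector.

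\begin{proposition}\label{hemi}
For each $\kappa>0$ there is an $O(n)$-equivariant symplectomorphism $\Phi:T^*S^n_+\to\mathbb{C}^n$ such that
\[
G:=\sqrt{|\xi|^2+\kappa^2/\cos^2r}=\kappa+\tfrac12|\Phi|^2 .
\]
It preserves the angular momenta $L_{jk}=x_jp_k-x_kp_j$, where on $T^*S^n_+$ we use geodesic normal coordinates at the pole.
\end{proposition}

\begin{proof}
The round metric of $S^{n+1}$ is that of $S^n_+$ plus $\cos^2r\,d\theta^2$. Hence $G$ is the reduction of the unit-speed geodesic Hamiltonian of $S^{n+1}$ at the value $\kappa$ of the momentum conjugate to $\theta$. It therefore generates a circle action, which commutes with $O(n)$.

The function $G$ is proper. Its only critical point is the zero covector at the pole, where
\[
G=\kappa+\tfrac12(\kappa|x|^2+|p|^2/\kappa)+\text{higher order terms}.
\]
The equivariant Darboux theorem for $S^1\times O(n)$ gives $\Phi$ near this point.

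Choose an invariant primitive of the symplectic form that agrees near this point with the pullback of the radial primitive of $\mathbb{C}^n$. It is obtained by averaging and then subtracting an exact form. Let $Z$ be its Liouville field. By invariance and Cartan's formula, $dG(Z)-G$ is constant, so $dG(Z)=G-\kappa$. Since $G$ is proper, the flow $\varphi^t$ of $Z$ is complete and every backward orbit tends to the critical point. The formula $\Phi=e^{t/2}\Phi\circ\varphi^{-t}$, for large $t$, extends $\Phi$ to the required global symplectomorphism. The angular momenta are preserved because they generate the rotations and vanish at the fixed point.
\end{proof}

\subsection{Two families of ellipsoids}

For $0<\rho\le1/2$ put
\[
\alpha(\rho)=2\sin\pi\rho,\qquad\beta(\rho)=\frac{2\sin\pi\rho}{\rho}.
\]
As $\rho$ increases, $\alpha$ increases from $0$ to $2$ and $\beta$ decreases from $2\pi$ to $4$.

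\begin{proposition}\label{emb}
For $n\ge2$, the following ellipsoids fit into a Gaussian quasi state.

(i) For $0<\varepsilon<1/2$ and $c=\sqrt{1-3\varepsilon^2}$, the ellipsoid with $\lfloor n/2\rfloor$ areas $4c\hbar/(1+\varepsilon)$, with $\lfloor n/2\rfloor$ areas $4c\hbar/(1-\varepsilon)$, and with one area $4c\hbar$ if $n$ is odd.

(ii) The ellipsoid $E(\alpha(\rho)\hbar,\beta(\rho)\hbar,\dots,\beta(\rho)\hbar)$.
\end{proposition}

\begin{proof}
(i) Here we take $\hbar=\pi/2$ and the quasi state $\{|x|\le\pi/2,\ |p|\le1\}$. Normal coordinates identify $T^*S^n_+$ with $\{|x|<\pi/2\}\times\mathbb{R}^n$. With $L=|x\wedge p|$ we have
\[
|\xi|^2=p_r^2+L^2/\sin^2r,\qquad|p|^2=p_r^2+L^2/r^2 .
\]
Since $\sin^{-2}r-r^{-2}\ge1/3$, it follows that $|p|^2\le G^2-L^2/3$.

Let $\mu=L_{12}+L_{34}+\cdots$, with $\lfloor n/2\rfloor$ terms. Then $|\mu|\le L$, because $\mu=Bx\cdot p$ for a skew matrix $B$ of norm $1$. In suitable unitary coordinates on $\mathbb{C}^n$, $\mu=\frac12\sum(|u_j|^2-|v_j|^2)$. So the ellipsoid in (i) is $\{\frac12|z|^2+\varepsilon\mu\le c\}$.

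On a smaller dilate of it, and for $\kappa$ small, Proposition \ref{hemi} gives $G<c+\varepsilon L$. By the Cauchy--Schwarz inequality,
\[
|p|^2<(c+\varepsilon L)^2-\frac{L^2}3\le\frac{c^2}{1-3\varepsilon^2}=1 .
\]
Thus $\Phi^{-1}$ is the required embedding.

(ii) Take $\hbar=1$ and the product of unit balls. Use polar coordinates $(r,p_r)\in(0,1)\times(-1,1)$ and $\xi\in T^*S^{n-1}$. The condition $|p|<1$ reads $|\xi|<v$, where $v=r\sqrt{1-p_r^2}$. With $\vartheta=\arcsin p_r$, put
\[
I=2\bigl(\sqrt{1-v^2}-v\arccos v\bigr),\qquad\gamma=\frac12-\frac{\vartheta}{2\arccos v}.
\]
Then $dI\wedge d\gamma=dv\wedge d\vartheta=dr\wedge dp_r$, and $(I,\gamma)$ maps the $(r,p_r)$-rectangle diffeomorphically onto $(0,2)\times(0,1)$.

The function $I(v)$ is convex, and its tangent at $v=\cos\pi\rho$ gives $I\ge\alpha(\rho)-2\pi\rho v$. Hence the inequality
\begin{equation}\label{tangent}
I+2\pi\rho|\xi|<\alpha(\rho)
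\end{equation}
implies $|\xi|<v$.

Fix $\lambda<1$. For every small $\delta>0$, the disc $\pi|w|^2\le\lambda\alpha(\rho)$ embeds symplectically into $(0,2)\times(0,1)$ with $I\le\pi|w|^2+\delta$. This is the usual planar map that sends concentric circles to nested, nearly rectangular curves \cite[\S3.1]{Sch}. Proposition \ref{hemi}, in dimension $n-1$, embeds $\mathbb{C}^{n-1}$ into $T^*S^{n-1}$ with $|\xi|\le\kappa+|\zeta|^2/2$. For small $\delta$ and $\kappa$, the product of these two maps satisfies (\ref{tangent}) on the ellipsoid $\pi|w|^2+\rho\pi|\zeta|^2\le\lambda\alpha(\rho)$.
\end{proof}

\subsection{Optimality}

\begin{corollary}
For $n\ge2$, the index $\lceil n/2\rceil$ cannot be increased in Theorem \ref{main}(i) or in Theorem \ref{squeeze}(i). The constant $4\hbar$ in Theorem \ref{squeeze}(ii), and the coefficient $1$ of $\varepsilon$ in the stability estimate, are optimal. For $n\ge3$, the threshold $2\hbar$ cannot be lowered in Theorem \ref{squeeze}(i).
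\end{corollary}

\begin{proof}
For small $\varepsilon$, the ellipsoid of Proposition \ref{emb}(i) has
\[
a_1=(4-4\varepsilon+O(\varepsilon^2))\hbar,\qquad a_{\lceil n/2\rceil+1}=a_n=(4+4\varepsilon+O(\varepsilon^2))\hbar .
\]
Proposition \ref{mono} then gives $c^{(2)}_{\lceil n/2\rceil+1}>4\hbar$. This proves the first two sentences. For the last, use Proposition \ref{emb}(ii) with $\rho$ slightly less than $1/2$. Then $a_1$ is as close to $2\hbar$ as we wish, while $a_2>4\hbar$.
\end{proof}

For Gaussian quasi states we can also say what happens below the threshold.

\begin{theorem}\label{gaussian}
Let $\Omega$ be a Gaussian quasi state, $n\ge2$ and $0<\rho\le1/2$.

(i) If $E(a)$ fits into $\Omega$ and $a_1\ge\alpha(\rho)\hbar$, then the harmonic mean of the $a_j$ is at most $\beta(\rho)\hbar$.

(ii) Let $b_n$ be the supremum of those $b$ for which $E(\alpha(\rho)\hbar,b,\dots,b)$ fits into $\Omega$. For $n>1/\rho$,
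\[
\beta(\rho)\hbar\le b_n\le\frac{n-1}{n-1/\rho}\,\beta(\rho)\hbar .
\]

(iii) If $1\le j<q/2$ and $n>q-j$, then $c^{(q)}_{jn}(\Omega)=2q\sin(\pi j/q)\hbar$.
\end{theorem}

\begin{proof}
Take $\hbar=1$. For $1\le j<q/2$ put $T=q\alpha(j/q)=j\beta(j/q)$. Propositions \ref{poly}(ii) and \ref{loops} give $c^{(q)}_{jn}(\Omega)\le T$.

(i) If $j/q<\rho$, then $qa_1>T$, so Proposition \ref{mono} gives $M_{jn}(a)\le T$. Hence $\sum_ma_m^{-1}\ge jn/T=n/\beta(j/q)$. Let $j/q$ increase to $\rho$ through fractions with prime denominators.

(ii) The lower bound is Proposition \ref{emb}(ii). The upper bound follows from (i), since $1/\alpha=1/(\rho\beta)$.

(iii) The ellipsoid $E(T/q,T/j,\dots,T/j)$ fits into $\Omega$. Exactly $(q-1)+(n-1)(j-1)$ multiples of its areas are less than $T$. This number is less than $jn$ when $n>q-j$. Proposition \ref{mono} gives $c^{(q)}_{jn}(\Omega)\ge T$.
\end{proof}

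Taking $j=(q-1)/2$ in (iii) gives the value $2q\cos(\pi/2q)\hbar$. So for large $n$ the bound $2q\hbar$ of Theorem \ref{main}(ii) is within $\pi^2\hbar/(4q)$ of the best possible. Part (ii) and Corollary \ref{iff} determine the embedding problem for $E(a,b,\dots,b)$ in the limit $n\to\infty$. For $a\le2\hbar$ we do not determine it in a fixed dimension.

\subsection{Comparison with the classical capacities}

The classical Ekeland--Hofer capacities $c_k^{\mathrm{EH}}$ use rational coefficients. They are monotone, and they take the value $M_k(a)$ on $E(a)$ \cite{EH}. Let $\hbar=1$, $n\ge7$, and let $\Omega$ be Gaussian. Proposition \ref{emb}(ii) with $\rho=1/3$ gives an ellipsoid whose areas have harmonic mean
\[
\omega=\frac{3\sqrt3\,n}{n+2}>4 .
\]
Letting $\varepsilon\to0$ in Proposition \ref{emb}(i) shows that the ball of capacity $4$ also fits. Since $M_k(a)\ge k/\sum a_j^{-1}$, we obtain
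\[
c_k^{\mathrm{EH}}(\Omega)\ge\max\{4\lceil k/n\rceil,\ \omega k/n\},\qquad\operatorname{Vol}\Omega\ge\omega^n/n!\,.
\]

Now let $E_\varepsilon=E(4,\dots,4,4+\varepsilon)$ with $0<\varepsilon\le(\omega-4)/2$. Its $k$-th capacity is at most $(4+\varepsilon)\lceil k/n\rceil$. This is at most $\omega k/n$ when $n$ divides $k$, and also when $k$ exceeds a bound independent of $\varepsilon$. For the finitely many remaining $k$, the capacity equals $4\lceil k/n\rceil$ once $\varepsilon$ is small.

For small $\varepsilon$, therefore, neither the volume nor any $c_k^{\mathrm{EH}}$ prevents $E_\varepsilon$ from fitting into $\Omega$. By Theorem \ref{squeeze}, it fits into no pure quasi state.

\end{document}
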